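\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\fb}{\mathfrak{b}}

\title{Delta invariants of non-split projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

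\begin{document}

\begin{abstract}
We give a formula for the delta invariant of a projective bundle filtered by projectively flat pieces, in any rank and over a klt base of any dimension. Over a curve, we compute the delta invariant of every big class when the bundle is not stable, and of the tautological class of every big bundle. For stable bundles we find the sharp upper bound at every volume, and we decide when it is attained in volume at least one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The $\delta$-invariant of \cite{FO18,BJ20} decides the K-stability of a Fano variety. For an ample line bundle on any projective manifold, it is the optimal constant in a Moser--Trudinger inequality \cite{Zha24}. Its exact value is known in few families. One of them is due to Zhang and Zhou \cite{ZZ22}, who expressed the $\delta$-invariant of a log Fano $\bP^1$-bundle $\bP(H\oplus\mO_V)$, with $H$ proportional to $-K_V$, in terms of $\delta(V)$. Their proof reduces to $\bC^*$-invariant valuations. A fiberwise torus action is also the starting point of the work of Yao \cite{Yao16} and Delcroix--Jubert \cite{DJ25} on greatest Ricci lower bounds of fiber bundles. Products were treated by Zhuang \cite{Zhu20}.

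Without a splitting much less is known, even over a curve. There Benammar Ammar, Massonnet and Yin \cite{BMY24} computed $\delta$ for ample classes when the bundle is strictly semistable. When the Harder--Narasimhan filtration has two quotients they gave upper and lower bounds, which agree for classes close to that of a fiber. They left the stable case open.

Here we do without the torus action. We determine an Okounkov body of the projective bundle and degenerate basis type divisors to monomials. This extends the bundle formula of \cite{ZZ22} to non-split bundles of any rank. For stable bundles it gives a formula of a different kind, which can take irrational values.

\subsection{Main results}

The ground field is $\bC$. Let $(V,\Delta)$ be a projective klt pair of dimension $n\geq1$. Let $H$ and $M$ be $\bQ$-Cartier $\bQ$-divisors on $V$, with $H$ ample, and let $E$ be a vector bundle of rank $r\geq2$. We write $p:X=\bP(E)\to V$ for the bundle of rank one quotients and $\xi$ for its tautological class, and we assume that
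$$L:=\xi+p^*M$$
is big. Consider subbundles $0=E_0\subset E_1\subset\dots\subset E_k=E$, with quotients $G_j=E_j/E_{j-1}$ of rank $r_j>0$, and rational numbers $\lambda_1\geq\dots\geq\lambda_k$. We call the filtration \emph{bounded} if each $\bQ$-twisted bundle $G_j^\vee\langle\lambda_jH-M\rangle$ is nef. We call it \emph{flat} if each $G_j\langle M-\lambda_jH\rangle$ is nef as well.

For instance, the filtration is flat if each $G_j$ is a unitary flat bundle tensored with a line bundle numerically equivalent to $\lambda_jH-M$; the extensions are arbitrary. Over a curve, every filtration with semistable quotients of non-increasing slopes is flat.

We allow a horizontal boundary. If $E_j=E_{j-1}\oplus B_j$ for a line subbundle $B_j$, put $D_j=\bP(E/B_j)$ and choose a rational number $a_j\in[0,1)$. For the other indices put $a_j=0$. Set $\Delta_X=p^*\Delta+\sum a_jD_j$.

Let $\mu=(\mu_1\geq\dots\geq\mu_r)$ list each $\lambda_j$ exactly $r_j$ times. Let $\Sigma=\{x\in\bR^r_{\geq0}:\sum x_i=1\}$, with its uniform probability measure $dx$, and put $\mu(x)=\max\{\mu\cdot x,0\}$. Define
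\begin{equation}\label{eq:b}
b_0=\frac{\int_\Sigma\mu(x)^{n+1}dx}{\int_\Sigma\mu(x)^ndx},\qquad
b_j=\frac{\int_\Sigma x_i\,\mu(x)^ndx}{\int_\Sigma\mu(x)^ndx}\quad(1\leq j\leq k),
\end{equation}
where $i$ is any index with $\mu_i=\lambda_j$.

\begin{theorem}\label{thm:main}
If the filtration is flat and $k\geq2$, then
$$\delta(X,\Delta_X;L)=\min\bigg\{\frac{\delta(V,\Delta;H)}{b_0},\ \frac{1-a_1}{b_1},\dots,\frac{1-a_k}{b_k}\bigg\}.$$
When $\lambda_k\geq0$, in terms of the complete homogeneous symmetric polynomials $h_l$,
$$b_0=\frac{(n+1)\,h_{n+1}(\mu)}{(n+r)\,h_n(\mu)},\qquad b_j=\frac{h_n(\mu_1,\dots,\mu_r,\lambda_j)}{(n+r)\,h_n(\mu)}.$$
\end{theorem}

Theorems 1.1 and 1.3 of \cite{ZZ22} are the split, rank two, anticanonical case (Example \ref{ex:ZZ}). Over a Fano manifold a flat filtration always splits, so the non-split cases live over other bases. Without flatness we still obtain a lower bound, valid for every vector bundle (Proposition \ref{prop:lower}).

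Now let $V=C$ be a smooth curve, let $H$ be a point, and let $\Delta_X=0$. Every big $\bQ$-line bundle on $X$ is a positive multiple of one of the form $L$. Put
$$d:=\vol(L).$$

\begin{corollary}\label{cor:curve}
Suppose that $E$ is not stable, and let $\mu_1\geq\dots\geq\mu_r$ be the Harder--Narasimhan slopes of $E\langle M\rangle$. Then $\delta(X;L)=\min\{2/b_0,1/b_1\}$. If $L$ is nef, then $d=\sum\mu_i$ and
$$\delta(X;L)=\min\bigg\{\frac{2(r+1)d}{d^2+\sum\mu_i^2},\ \frac{(r+1)d}{d+\mu_1}\bigg\}.$$
\end{corollary}

In particular, the upper bound of \cite{BMY24} is always an equality.

We turn to stable bundles. For $1\leq d\leq2$, let $\alpha(d)\in[0,1]$ be the nonnegative root of
\begin{equation}\label{eq:alpha}
(r-1)\alpha^2+2\alpha=(r+1)\,d\,(2-d).
\end{equation}
Put $\alpha(d)=1$ for $d\leq1$ and $\alpha(d)=0$ for $d\geq2$. Define
$$\Phi_r(d)=\begin{cases}(r+1)\,d^{-1/r},&0<d\leq1,\\[4pt]
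\dfrac{r(r+1)d}{(r+1)d-\alpha(d)},&1\leq d\leq2,\\[10pt]
2r/d,&d\geq2.\end{cases}$$
We measure the stability of $E$ by
$$\sigma(E)=\min_{0\neq F\subsetneq E}\ r\bigg(\frac{\deg E}{r}-\frac{\deg F}{\rk F}\bigg),$$
where $F$ runs over subbundles.

\begin{theorem}\label{thm:stable}
For every $E$ and every big $L$ we have $\delta(X;L)\leq\Phi_r(d)$. If $E$ is semistable and $d\geq1$, then
$$\delta(X;L)=\Phi_r(d)\quad\Longleftrightarrow\quad\sigma(E)\geq\alpha(d).$$
\end{theorem}

The condition on the right is automatic for $d\geq2$. It holds for all $d\geq1$ once $\sigma(E)\geq1$. This is the case for every stable bundle with $\deg E\equiv0$ or $1\pmod r$, hence for every stable bundle of rank two. It is also the case for a general bundle on a curve of genus $g\geq2$, since then $\sigma(E)\geq g-1$ by \cite{Lan83}.

Together with Corollary \ref{cor:curve}, the first part of the next statement computes $\delta(\bP(E);\xi)$ for every bundle on a curve with $\xi$ big.

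\begin{corollary}\label{cor:scroll}\leavevmode
\begin{enumerate}
\item If $E$ is stable of positive degree, then $\delta(X;\xi)=r+1$ when $\deg E=1$, and $\delta(X;\xi)=2r/\deg E$ when $\deg E\geq2$.
\item Let $0<d<2$. Then $E$ is stable, strictly semistable or unstable according as $\delta(X;L)>r$, $\delta(X;L)=r$ or $\delta(X;L)<r$.
\end{enumerate}
\end{corollary}

It was asked in \cite[Section 5]{BMY24} whether $\delta=\min\{2r/d,r\}$ also holds for stable bundles. We see that it does exactly when $d\geq2$.

One would like a formula for stable bundles in the range $d<1$ too. Our last result shows that there is none in terms of the curve, the rank, the degree and $d$. It also shows that $\Phi_r$, which in this range is the bound of \cite[Theorem D]{BJ20}, cannot be lowered.

\begin{theorem}\label{thm:small}
Fix $r\geq2$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a stable bundle $E$ of rank $r$ and degree zero on some curve such that $\delta(X;L)\geq(1-\varepsilon)\Phi_r(d)$ for all $L$ with $0<d<1$.
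\item For every rational $d\in(0,1)$ there are two stable bundles of rank $r$ and degree zero on the same curve whose classes $L$ of volume $d$ have different $\delta$-invariants.
\end{enumerate}
\end{theorem}

So $\Phi_r(d)$ is the supremum of $\delta$ at every volume. We do not compute $\delta$ for an individual stable bundle when $d<1$, nor when $r\geq3$, $1\leq d<2$ and $\sigma(E)<\alpha(d)$.

Section \ref{sec:prelim} recalls the tools we need. Theorems \ref{thm:main}, \ref{thm:stable} and \ref{thm:small} are proved in Sections \ref{sec:flat}, \ref{sec:stable} and \ref{sec:small}, and Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projective bundles}

Nefness of $\bQ$-twisted bundles is preserved by tensor products, symmetric powers and extensions. On a curve, a bundle is semistable if and only if its twist of degree zero is nef, and semistability is preserved by duals, tensor products, symmetric powers and finite pullbacks \cite[Sections 6.2, 6.4]{Laz04}. A semistable bundle of slope at least $2g$ on a curve of genus $g$ is globally generated.

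Throughout, $m$ is a sufficiently divisible positive integer, and
$$R_m:=H^0(X,mL)=H^0\big(V,\Sym^mE\otimes\mO(mM)\big).$$
A local frame $e_1,\dots,e_r$ of $E$ is \emph{adapted} if each $E_j$ is spanned by an initial segment of it and each $B_j$ by one of its members. Adapted frames exist near every point. In such a frame the $D_j$ are coordinate hyperplanes, so $(X,\Delta_X)$ is klt.

The bundle $\Sym^mE\otimes\mO(mM)$ has a filtration with quotients
$$\mG_c=\bigotimes_j\Sym^{c_j}G_j\otimes\mO(mM),\qquad c_1+\dots+c_k=m.$$
Put $\lambda_c=\sum c_j\lambda_j$. If the filtration of $E$ is bounded, then $\mG_c^\vee\langle\lambda_cH\rangle$ is nef.

We will use Dirichlet's integral and its derivative in $\mu_i$:
\begin{equation}\label{eq:dirichlet}
\int_\Sigma(\mu\cdot x)^ldx=\frac{h_l(\mu)}{\binom{l+r-1}{l}},\qquad
\int_\Sigma x_i(\mu\cdot x)^ldx=\frac{h_l(\mu_1,\dots,\mu_r,\mu_i)}{(l+r)\binom{l+r-1}{l}}.
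\end{equation}
These give the closed forms in Theorem \ref{thm:main}.

\subsection{Delta invariant}

Let $w$ be a nontrivial valuation on $X$ with finite log discrepancy $A(w)=A_{X,\Delta_X}(w)$. Let $\vol(L;w\geq t)$ be the volume of the graded linear series $\{s\in R_m:w(s)\geq mt\}$. Put
$$S_L(w)=\frac1{\vol(L)}\int_0^\infty\vol(L;w\geq t)\,dt,\qquad T_L(w)=\sup_{m}\sup_{0\neq s\in R_m}\frac{w(s)}m.$$
Both depend only on the numerical class of $L$. By definition $\delta(X,\Delta_X;L)=\inf_wA(w)/S_L(w)$, and one may restrict to divisorial $w$ \cite{BJ20}.

A basis $s_1,\dots,s_N$ of $R_m$ gives the basis type divisor $D=\frac1{mN}\sum\operatorname{div}(s_i)$. If the basis is compatible with the filtration defined by $w$, then $w(D)=S_m(w)$ does not depend on it, and $S_m(w)\to S_L(w)$ \cite{BJ20}. Any two filtrations of $R_m$ have a common compatible basis \cite[Lemma 3.1]{AZ22}.

\subsection{Okounkov bodies}

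Choose local coordinates at a point of a resolution of $X$, and a monomial order. Sending a section to the least exponent in its Taylor series defines a valuation $\hat\nu$. The set $\Gamma_m=\hat\nu(R_m\setminus0)$ has $\dim R_m$ elements. The Okounkov body $\Omega(L)$ is the closed convex hull of $\bigcup_m\Gamma_m/m$. Its volume is $\vol(L)/(\dim X)!$, and the sets $\Gamma_m/m$ equidistribute in it \cite{LM09,Bou14}.

Taking a basis compatible with both $w$ and $\hat\nu$, we get the following.

\begin{lemma}\label{lem:basis}
For every $w$ and $m$ there is a basis $s_1,\dots,s_N$ of $R_m$ whose basis type divisor $D$ satisfies $w(D)=S_m(w)$, and such that $\frac1{mN}\hat\nu(s_1\cdots s_N)$ is the mean of $\Gamma_m/m$. This mean tends to the barycenter of $\Omega(L)$.
\end{lemma}

The use of such bases to bound $\delta$ from below is due to Abban and Zhuang \cite{AZ22}. For the interpretation by barycenters see Fujita \cite{Fuj24}.

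\section{Delta invariants of filtered projective bundles}\label{sec:flat}

In this section the filtration is bounded. Fix a resolution $\pi:V'\to V$, a point $z\in V'$ and local coordinates $u_1,\dots,u_n$ at $z$. Let $\nu$ be the lexicographic valuation, and let $\Omega_H$ be the Okounkov body of $\pi^*H$. For a nonzero section $s$ of a vector bundle $Q$ on $V$, let $\nu(s)$ be the least exponent in the Taylor series of $\pi^*s$. Let $\bar s\in Q_{\pi(z)}$ be the coefficient of $u^{\nu(s)}$.

\begin{lemma}\label{lem:lead}
If $Q^\vee\langle\kappa H\rangle$ is nef, with $\kappa\in\bQ$, and $0\neq s\in H^0(V,Q)$, then $\kappa\geq0$ and $\nu(s)\in\kappa\Omega_H$. In particular $h^0(V,Q)\leq\rk Q\cdot\#(\kappa\Omega_H\cap\bZ^n)$.
\end{lemma}

\begin{proof}
For rational $\kappa'>\kappa$ the twist $Q^\vee\langle\kappa'H\rangle$ is ample. So $\Sym^NQ^\vee\otimes\mO(N\kappa'H)$ is globally generated for large divisible $N$. Choose a section $\phi$ whose value at $\pi(z)$, a polynomial on $Q_{\pi(z)}$, does not vanish at $\bar s$. Then $\phi(s)$ is a nonzero section of $\mO(N\kappa'H)$ with valuation $N\nu(s)$. Hence $\kappa'\geq0$ and $\nu(s)\in\kappa'\Omega_H$. Let $\kappa'$ tend to $\kappa$. For the last assertion, note that each graded piece of $H^0(V,Q)$ for $\nu$ embeds in $Q_{\pi(z)}$.
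\end{proof}

Let $X'=X\times_VV'$, and again write $p$ for its projection to $V'$. Fix an adapted frame near $\pi(z)$. For $0\neq s\in R_m$, the coefficient $\bar s$ is a form of degree $m$ in $e_1,\dots,e_r$. Let $e^\gamma$ be its lexicographically least monomial, and put $\hat\nu(s)=(\nu(s),\gamma)$. After dropping $\gamma_r$, this is the lexicographic valuation in the coordinates $u_1,\dots,u_n,e_1/e_r,\dots,e_{r-1}/e_r$ on $X'$. We therefore view $\Omega(L)$ inside $\bR^n\times\Sigma$. Define
$$P=\{(u,x)\in\bR^n\times\Sigma:\ \mu\cdot x\geq0,\ u\in(\mu\cdot x)\Omega_H\}.$$
This is a convex body, and $(n+r-1)!$ times its volume is
$$\vol_0:=\binom{n+r-1}{n}H^n\int_\Sigma\mu(x)^ndx.$$
If $\mu_i=\lambda_j$, the mean of $x_i$ on $P$ is $b_j$. If $u_1$ is a local equation of a prime divisor $Z\subset V'$, the mean of $u_1$ on $P$ is $b_0S_H(\ord_Z)$.

Over a curve, the equality in the next proposition goes back to Montero \cite{Mon17}.

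\begin{proposition}\label{prop:body}
We have $\Omega(L)\subset P$, so $\vol(L)\leq\vol_0$. If the filtration is flat, both are equalities.
\end{proposition}

\begin{proof}
Let $\hat\nu(s)=(u,\gamma)$ and $\kappa=\mu\cdot\gamma$. The monomials $e^{\gamma'}$ with $\mu\cdot\gamma'>\kappa$ span a globally defined subbundle of $\Sym^mE\otimes\mO(mM)$, because the $\lambda_j$ are non-increasing. The quotient $Q$ is an iterated extension of bundles $\mG_c$ with $\lambda_c\leq\kappa$, so $Q^\vee\langle\kappa H\rangle$ is nef. The image of $\bar s$ in the fiber of $Q$ is nonzero. Thus the image of $s$ in $H^0(V,Q)$ has valuation $u$, and Lemma \ref{lem:lead} gives $(u,\gamma)\in mP$.

Assume that the filtration is flat. It is enough to show $\vol(L)\geq\vol_0$.

First let $\lambda_k>0$, so that $L$ is ample. On $\bP(G_1)\times_V\dots\times_V\bP(G_k)$, let $\eta_j$ be the tautological class of $G_j\langle M-\lambda_jH\rangle$, which is nef. The Whitney formula for Segre classes gives
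$$L^{n+r-1}=\sum_{l_1+\dots+l_k=n}\ \prod_j(\eta_j+\lambda_jH)^{r_j-1+l_j}.$$
Every term in the expansion is nonnegative. Keeping only the multiples of $H^n\prod\eta_j^{r_j-1}$, we get
$$L^{n+r-1}\geq H^n\sum_{l_1+\dots+l_k=n}\ \prod_j\binom{r_j-1+l_j}{l_j}\lambda_j^{l_j}=h_n(\mu)H^n=\vol_0.$$

In general, take a large divisible $a$, and a prime divisor $Z\subset V'$ with $a\pi^*H\equiv tZ$ for some $t>0$. For $Z$ we may take a general member of $|a\pi^*H|$ if $n\geq2$, and a point if $n=1$. Apply the first case to $L'=L+ap^*H$, whose slopes are $\lambda_j+a$, using coordinates in which $u_1$ defines $Z$. The part of $\Omega(L')$ where $u_1\geq t$ computes $\vol(L'-tp^*Z)$. Therefore
$$\vol(L)=\vol(L'-tp^*Z)=\binom{n+r-1}{n}\int_\Sigma\vol\big((\mu\cdot x+a)\pi^*H-tZ\big)\,dx=\vol_0.\qedhere$$
\end{proof}

We can now evaluate the divisors that give the upper bound.

\begin{lemma}\label{lem:upper}
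If the filtration is flat and $k\geq2$, then $\delta(X,\Delta_X;L)$ is at most the minimum in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
Let $Z$ be a prime divisor on a resolution $V'$. Then $A(\ord_{p^*Z})=A_{V,\Delta}(\ord_Z)$. By Proposition \ref{prop:body}, $S_L(\ord_{p^*Z})=b_0S_H(\ord_Z)$. Taking the infimum over $Z$ gives $\delta\leq\delta(V,\Delta;H)/b_0$.

Suppose that $\mu_i\geq\mu_{i'}$, and let $x'$ be obtained from $x$ by exchanging $x_i$ and $x_{i'}$. Then $(x_i-x_{i'})(\mu(x)^n-\mu(x')^n)\geq0$. Integrating gives $b_1\geq\dots\geq b_k$. So it suffices to prove $\delta\leq(1-a_j)/b_j$ when $j=1$ or $a_j>0$.

In both cases $E_j=E_{j-1}\oplus B$ for a subbundle $B$, namely $E_1$ or $B_j$. Since $k\geq2$, we have $B\neq E$. Let $w$ be the order of vanishing along $\bP(E/B)$. Then $A(w)=r_j(1-a_j)$. For a positive integer $q\leq m$, the sections with $w(s)\geq q$ form the kernel of
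$$R_m\longrightarrow H^0\big(V,(\Sym^mE/B^q\Sym^{m-q}E)\otimes\mO(mM)\big).$$
The bundle on the right is an iterated extension of the $\mG_c$ with $c_j<q$. Let $x_B$ be the sum of the $r_j$ coordinates of $\Sigma$ that belong to $G_j$. By Lemma \ref{lem:lead}, the kernel has codimension at most the number of lattice points of $mP$ with $x_B<q$. As $\vol(L)=\vol_0$, we obtain
$$\frac{\vol(L;w\geq t)}{\vol(L)}\geq\frac{\vol(P\cap\{x_B\geq t\})}{\vol(P)}.$$
Integrating in $t$ gives $S_L(w)\geq r_jb_j$.
\end{proof}

For the lower bound we restrict to a fiber over a divisor of the base, as in Zhuang's proof of the product formula \cite{Zhu20}. The next statement applies to every vector bundle, since the filtration $0\subset E$ is bounded when $\lambda_1$ is large.

\begin{proposition}\label{prop:lower}
For any bounded filtration with $k\geq1$,
$$\delta(X,\Delta_X;L)\geq\frac{\vol(L)}{\vol_0}\,\min\bigg\{\frac{\delta(V,\Delta;H)}{b_0},\ \frac{1-a_1}{b_1},\dots,\frac{1-a_k}{b_k}\bigg\}.$$
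\end{proposition}

\begin{proof}
Let $\delta'$ be a positive rational number smaller than the right side, and let $w$ be a divisorial valuation on $X$. Its restriction to $\bC(V)$ is trivial or divisorial \cite[Lemma 4.1]{BHJ17}. So we can choose $V'$ and a prime divisor $Z\subset V'$ such that the center of $w$ on $X'$ maps onto $V'$ or onto $Z$. In either case the center meets every fiber over $Z$. Take $z\in Z$ general, and let $u_1$ be a local equation of $Z$.

Take the basis of Lemma \ref{lem:basis}, with divisor $D$. Put $\phi=s_1\cdots s_N$ and $\hat\nu(\phi)=mN(\bar u,\bar x)$. All coordinates are nonnegative on $P$, and $\Omega(L)\subset P$. Hence the mean of a coordinate on $\Omega(L)$ is at most $\vol_0/\vol(L)$ times its mean on $P$. Let $a'_i$ be the coefficient of $\{e_i=0\}$ in $\Delta_X$. For large $m$ we get
\begin{equation}\label{eq:small}
\delta'\bar u_1<A_{V,\Delta}(\ord_Z),\qquad a'_i+\delta'\bar x_i<1\quad(1\leq i\leq r).
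\end{equation}

Let $U$ be the set of nonzero forms $\psi$ of degree $mN$ in $e_1,\dots,e_r$ such that
$$\Big(\bP^{r-1},\ \sum a'_i\{e_i=0\}+\frac{\delta'}{mN}\{\psi=0\}\Big)$$
is klt. It is Zariski open and invariant under scalars and the diagonal torus. By \eqref{eq:small} it contains the monomial $e^{mN\bar x}$. Up to scalars, this monomial is a limit of translates of $\bar\phi$ under the torus. Therefore $\bar\phi\in U$.

Write $\phi=u_1^{mN\bar u_1}\phi'$ near the fiber over $z$. The restrictions $\phi'_{z'}$ of $\phi'$ to the fibers over $z'\in Z$ are a family of forms. Along an arc $u_i=\epsilon^{q_i}$ with $q_2\gg\dots\gg q_n>0$, they converge to $\bar\phi$ up to scalars. (If $n=1$, then $\phi'_z=\bar\phi$.) So $\phi'_{z'}\in U$ for general $z'\in Z$.

Let $D'$ be the pullback of $D$ to $X'$ minus $\bar u_1p^*Z$. Applying inversion of adjunction \cite[Theorem 5.50]{KM98} $n$ times, we see that $(X',p^*Z+\sum a_jD_j+\delta'D')$ is log canonical near the fiber over $z'$. Near this fiber, the crepant pullback of $\Delta_X+\delta'D$ is
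$$\big(1-A_{V,\Delta}(\ord_Z)+\delta'\bar u_1\big)p^*Z+\sum a_jD_j+\delta'D'.$$
Its first coefficient is less than $1$ by \eqref{eq:small}. The center of $w$ meets the fiber, so $A(w)\geq\delta'w(D)=\delta'S_m(w)$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:body} gives $\vol(L)=\vol_0$. The bounds of Lemma \ref{lem:upper} and Proposition \ref{prop:lower} then coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curve}]
If $E$ is unstable, use its Harder--Narasimhan filtration. If it is strictly semistable, use a proper subbundle of the same slope. Both filtrations are flat with $k\geq2$. We have $\delta(C;H)=2$ and $b_1\geq b_j$ for all $j\geq1$. In the nef case, $h_1(\mu)=d$ and $2h_2(\mu)=d^2+\sum\mu_i^2$.
\end{proof}

\section{Delta invariants of stable bundles over a curve}\label{sec:stable}

From now on $V=C$ is a curve of genus $g$, and $f$ is the class of a fiber. For a stable bundle, the valuation that computes $\delta$ will combine the directions of the base and the fiber.

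Fix $x\in X$ over $o\in C$ and a local coordinate $t$ at $o$. Choose a local frame such that $x=\{t=e_1=\dots=e_{r-1}=0\}$, and put $y_i=e_i/e_r$. For a real number $\alpha\in[0,1]$, let $v_\alpha$ be the monomial valuation with $v_\alpha(t)=1$ and $v_\alpha(y_i)=\alpha$. Then $A(v_\alpha)=1+(r-1)\alpha$.

On exponents $(u,\gamma)\in\bR\times\bR^{r-1}$ consider the linear form $\ell=u+\alpha|\gamma|$, where $|\gamma|=\sum\gamma_i$. Order monomials first by $\ell$ and then lexicographically, and let $\Omega_\alpha$ be the resulting Okounkov body of $L$. It has volume $d/r!$. Since $L$ has degree one on the fibers, it lies in
$$\Pi=\{(u,\gamma)\in\bR^r_{\geq0}:\ |\gamma|\leq1\}.$$
The mean of $\ell$ on $\Omega_\alpha$ is $S_L(v_\alpha)$, and the maximum is $T_L(v_\alpha)$.

\begin{lemma}\label{lem:local}
Let $\beta$ be the largest coordinate of the barycenter of $\Omega_\alpha$. Then $A(w)\geq S_L(w)/\beta$ for every divisorial valuation $w$ whose center contains $x$.
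\end{lemma}

\begin{proof}
Take the basis of Lemma \ref{lem:basis}. The least monomial of $s_1\cdots s_N$ is its initial form for some positive integral weights on $t,y_1,\dots,y_{r-1}$. Rescaling the coordinates by these weights degenerates $s_1\cdots s_N$ to that monomial. By semicontinuity of log canonical thresholds \cite{DK01}, $\operatorname{lct}_x(X;D)\geq1/\beta_m$, where $\beta_m$ is the largest coordinate of the mean of $\Gamma_m/m$. So $A(w)\geq S_m(w)/\beta_m$, and we let $m\to\infty$.
\end{proof}

Let $P_\alpha=\Pi\cap\{\ell\leq\tau\}$, where $\tau$ is chosen so that $P_\alpha$ has volume $d/r!$. Among convex bodies in $\Pi$ of this volume, $P_\alpha$ is the unique one on which the mean of $\ell$ is least. Hence
\begin{equation}\label{eq:bathtub}
S_L(v_\alpha)\geq\text{the mean of $\ell$ on $P_\alpha$},
\end{equation}
and
\begin{equation}\label{eq:equality}
\text{equality holds in \eqref{eq:bathtub}}\iff\Omega_\alpha=P_\alpha\iff T_L(v_\alpha)\leq\tau.
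\end{equation}

If $\alpha\leq d$, then $\tau=(d+(r-1)\alpha)/r$. In this case $P_\alpha$ is the body $P$ of Section \ref{sec:flat} for $n=1$, with one slope equal to $\tau$ and $r-1$ slopes equal to $(d-\alpha)/r$. By \eqref{eq:dirichlet}, its barycenter is $(\beta_0,\beta_1,\dots,\beta_1)$, where
\begin{equation}\label{eq:bary}
\beta_0=\frac{(r+1)d^2+(r-1)\alpha^2}{2r(r+1)d},\qquad\beta_1=\frac{(r+1)d-\alpha}{r(r+1)d}.
\end{equation}
Equation \eqref{eq:alpha} says exactly that $\beta_0=\beta_1$. If instead $\alpha=1$ and $d\leq1$, then $P_1$ is the simplex with $\tau=d^{1/r}$. All coordinates of its barycenter equal $d^{1/r}/(r+1)$.

It remains to compute $T_L(v_\alpha)$. The next lemma is a statement about semistability of a parabolic bundle. We prove it by the usual passage to a ramified cover (cf.\ \cite{MS80}).

\begin{lemma}\label{lem:parabolic}
Let $E$ be semistable.
\begin{enumerate}
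\item If $\alpha\leq\sigma(E)$, then $T_L(v_\alpha)\leq(d+(r-1)\alpha)/r$ for every point $x$ and every frame.
\item If $\sigma(E)<\alpha\leq d$, then $T_L(v_\alpha)>(d+(r-1)\alpha)/r$ for some point $x$ and some frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\operatorname{sl}$ for the slope. Since $E$ is semistable, $d/r=\operatorname{sl}(E)+\deg M$.

(1) By approximating $\alpha$ from below, we may assume that $q\alpha\in\bZ$ for a positive integer $q$. Take a cyclic cover $\rho:C'\to C$ of degree $q$ that is totally ramified at a point $o'$ over $o$, and a local coordinate $t'$ at $o'$. Let $E'\supset\rho^*E$ agree with $\rho^*E$ away from $o'$ and be generated at $o'$ by
$$t'^{-q\alpha}e_1,\ \dots,\ t'^{-q\alpha}e_{r-1},\ e_r.$$
It is Galois invariant, and $\operatorname{sl}(E')=q(\operatorname{sl}(E)+(r-1)\alpha/r)$.

Suppose that $E'$ is unstable. Its maximal destabilizing subbundle $F'$ is Galois invariant. So it agrees generically with $\rho^*F$ for a proper subbundle $F\subset E$, and $F'\subset\rho^*F(q\alpha\,o')$. Then
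$$\operatorname{sl}(F')\leq q\big(\operatorname{sl}(F)+\alpha\big)\leq q\big(\operatorname{sl}(E)-\sigma(E)/r+\alpha\big)\leq\operatorname{sl}(E'),$$
a contradiction.

Thus $\Sym^mE'\otimes\rho^*\mO(mM)$ is semistable of slope $qm(d+(r-1)\alpha)/r$. A nonzero $s\in R_m$ pulls back to a section of this bundle that vanishes to order $qv_\alpha(s)$ at $o'$. This order cannot exceed the slope.

(2) Let $F$ compute $\sigma(E)$, and choose the frame so that $F$ is spanned by $e_1,\dots,e_{\rk F}$. The twist $F\langle M\rangle$ has slope $(d-\sigma(E))/r>0$. By Riemann--Roch, $\Sym^mF\otimes\mO(mM-io)$ has a nonzero section whenever $i<m(d-\sigma(E))/r+1-g$. For $i\geq0$ this is an element $s\in R_m$ with $v_\alpha(s)\geq i+m\alpha$. Therefore
$$T_L(v_\alpha)\geq\frac{d-\sigma(E)}r+\alpha>\frac{d+(r-1)\alpha}r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Take $\alpha=\alpha(d)$. If $d\leq2$, all coordinates of the barycenter of $P_\alpha$ equal $1/\Phi_r(d)$. If $d\geq2$, then $\alpha=0$ and $\beta_0=d/(2r)\geq1/r=\beta_1$. In all cases the largest coordinate is $1/\Phi_r(d)$, and the mean of $\ell$ on $P_\alpha$ is $A(v_\alpha)/\Phi_r(d)$. So \eqref{eq:bathtub} gives $\delta(X;L)\leq\Phi_r(d)$.

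Let $E$ be semistable and $d\geq1$, so that $\alpha\leq d$. If $\sigma(E)\geq\alpha$, then Lemma \ref{lem:parabolic}(1) and \eqref{eq:equality} give $\Omega_\alpha=P_\alpha$ at every point of $X$. Lemma \ref{lem:local} then gives $\delta(X;L)\geq\Phi_r(d)$. If $\sigma(E)<\alpha$, then \eqref{eq:bathtub} is strict at the point of Lemma \ref{lem:parabolic}(2), so $\delta(X;L)<\Phi_r(d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scroll}]
For (1) we have $d=\deg E$. If $d=1$, every proper subbundle has degree at most zero, so $\sigma(E)\geq1$. If $d\geq2$, then $\alpha(d)=0$. In both cases Theorem \ref{thm:stable} applies.

For (2), first let $E$ be stable. Take $0<\alpha\leq\min\{\sigma(E),d,1\}$ so small that both numbers in \eqref{eq:bary} are less than $1/r$. This is possible as $d<2$. Then $\Omega_\alpha=P_\alpha$ at every point, and Lemma \ref{lem:local} gives $\delta>r$. If $E$ is strictly semistable, Corollary \ref{cor:curve} gives $\delta=\min\{2r/d,r\}=r$. If $E$ is unstable, then $b_1>b_k$ and $\sum r_jb_j=1$, so $\delta\leq1/b_1<r$.
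\end{proof}

\section{Polarizations of small volume}\label{sec:small}

In this section $E$ is stable of degree zero and $0<d<1$. Thus $\xi$ is nef and $L\equiv\xi+\frac drf$. We use $\alpha=1$, for which $v_1=\mult_x$. A subvariety of $X$ is \emph{horizontal} if it dominates $C$. We first construct bundles with no horizontal subvariety of small $\xi$-degree.

\begin{lemma}\label{lem:height}
For every prime $q$ there is a stable bundle $E$ of rank $r$ and degree zero, on a curve of genus at least two, with the following property. Every horizontal subvariety $Z\subsetneq X$, of dimension $e$, satisfies $\xi^e\cdot Z\geq q$.
\end{lemma}

\begin{proof}
On a curve $C_0$ of genus two, take a flat bundle $E_0$ whose monodromy is dense in $SU(r)$. For every nontrivial irreducible representation $W$ of $SL_r$, the associated bundle $W(E_0)$ is stable of degree zero \cite{NS65}, and it has rank at least two. Let $\rho:C\to C_0$ be a cyclic cover of degree $q$ with $2q$ branch points. Let $\iota$ generate its Galois group, and put $E=\rho^*E_0$.

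We claim that every line subbundle $A\subset W(E)$ has degree at most $-q$. If $\iota A=A$, then $A$ is the pullback of a line subbundle of $W(E_0)$, and the claim follows. Otherwise the map $A\otimes\iota A\to\bigwedge^2W(E)$ is nonzero and vanishes at the $2q$ ramification points. The target is semistable of degree zero, so $2\deg A+2q\leq0$. This proves the claim. Applied to exterior powers, it shows that $E$ is stable.

Let the general fiber of $Z\to C$ have degree $a$. Let $Y$ be the $e$-fold fiber product of $\bP(E^\vee)$ over $C$, with tautological classes $\zeta_1,\dots,\zeta_e$. Intersect $Z\times_CY$ with the $e$ incidence divisors, of classes $\xi+\zeta_i$, and push forward to $Y$. The result is an effective divisor numerically equivalent to $a\sum\zeta_i+(\xi^e\cdot Z)f$. It is defined by a section of $(\Sym^aE^\vee)^{\otimes e}\otimes A'$, where $A'$ is a line bundle of degree $\xi^e\cdot Z$.

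At a general point of $C$, this section is the Chow form of the fiber of $Z$. That fiber is a nonempty proper subset of $\bP^{r-1}$, so its Chow form is not $SL_r$-invariant. The section therefore has a nonzero component in $W(E)\otimes A'$ for some nontrivial irreducible $W$. By the claim, $\deg A'\geq q$.
\end{proof}

The next proof adapts the differentiation method of Esnault--Viehweg \cite{EV84} and Ein--K\"uchle--Lazarsfeld \cite{EKL95}. We differentiate only along the fibers, which costs no positivity because $E$ is semistable.

\begin{proposition}\label{prop:dyson}
Let $0<\eta<1/r$, and let $E$ be as in Lemma \ref{lem:height} with $q>2\eta^{1-r}$. Then $T_L(\mult_x)\leq(1+r\eta)d^{1/r}$ for all $x\in X$ and all $d<1$.
\end{proposition}

\begin{proof}
Let $0\neq s\in R_m$. Replacing $s$ by a power, we may take $m$ as large as we like. Put $j=\lceil\eta md^{1/r}\rceil$ and $B=mL+2gf$. For large $m$ we have $(r-1)j\leq m$ and
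$$B^r=m^rd+2grm^{r-1}<m^r\min\{1,2d\}.$$

For $i\leq m$, let $\fb_i\subset\mO_X$ be the ideal generated by the derivatives of $s$ of order at most $i$ along the fibers. By Euler's identity it is generated by the $i$-th partial derivatives of the form $s$. These give a surjection $p^*\Sym^iE^\vee\to\fb_i\otimes\mO(mL-i\xi)$. So $\fb_i\otimes\mO(B)$ is a quotient of
$$p^*\big(\Sym^iE^\vee\otimes\Sym^iE\otimes\mO(2g\,o)\big),$$
and it is globally generated.

We claim that the zero locus of $\fb_{(r-1)j}$ has no horizontal component. Otherwise there is a chain $Z_0\supset\dots\supset Z_{r-1}$, where $Z_i$ is a horizontal component of the zero locus of $\fb_{ij}$. Their dimensions lie between $1$ and $r-1$, so $Z_i=Z_{i+1}=:Z$ for some $i$. Put $e=\dim Z$. The fiberwise derivatives of order at most $j$ of elements of $\fb_{ij}$ vanish on $Z$. Since $Z$ is horizontal, every element of $\fb_{ij}$ has multiplicity at least $j$ along $Z$.

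Intersect successively $r-e$ general sections of $\fb_{ij}\otimes\mO(B)$, discarding at each step the components that do not contain $Z$. The intersections are proper because $Z$ is a component of the zero locus. Each step multiplies the multiplicity along $Z$ by at least $j$. As $B$ is ample,
$$j^{r-e}m^eq\leq j^{r-e}\,B^e\cdot Z\leq B^r<2m^rd.$$
This gives $\eta^{r-e}d^{(r-e)/r}q<2d$, and so $\eta^{r-1}q<2$. The contradiction proves the claim.

Put $\fb=\fb_{(r-1)j}$ and $l=\min\{\mult_xs-(r-1)j,\ m\}$. If $l>0$, then $\fb\subset\mathfrak m_x^l$. On a common log resolution, let $F_1$ and $F_2$ be the divisors of $\fb$ and $\mathfrak m_x^l$, and put $N_i=B-F_i$. The class $N_1$ is nef, and $N_2$ is nef over $C$ because $l\leq m$. By the claim, the effective divisor $F_1-F_2$ lies in fibers. Hence
$$B^r-l^r=N_2^r=N_1^r+(F_1-F_2)\cdot\sum_{i=0}^{r-1}N_1^iN_2^{r-1-i}\geq0.$$
So in any case $l\leq(B^r)^{1/r}<m$, which means that $\mult_xs\leq(B^r)^{1/r}+(r-1)j$. Divide by $m$, and let the power of $s$ tend to infinity.
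\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
(1) Take $E$ as in Proposition \ref{prop:dyson}, and put $T=(1+r\eta)d^{1/r}$. At every point, $\Omega_1$ lies in the simplex $\bR^r_{\geq0}\cap\{\ell\leq T\}$ and has volume $d/r!$. So each coordinate of its barycenter is at most $T^{r+1}/((r+1)d)$. Lemma \ref{lem:local} gives
$$\delta(X;L)\geq(1+r\eta)^{-r-1}\Phi_r(d),$$
and $\eta$ can be taken arbitrarily small.

(2) By (1), it suffices to find $\varepsilon>0$, depending only on $r$ and $d$, such that every curve $C$ of genus at least two carries a stable bundle $E$ of degree zero with $\delta(X;L)<(1-\varepsilon)\Phi_r(d)$.

Take a connected cyclic \'etale cover $\rho:C'\to C$ of degree $r$, and a general $A\in\operatorname{Pic}^0(C')$. The Galois conjugates of $A$ are pairwise non-isomorphic. The pullback of $E=\rho_*A$ is their direct sum, and no proper partial sum is Galois invariant. So $E$ is stable of degree zero.

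The union of the coordinate hyperplanes of $\bP(\rho^*E)$ descends to a divisor $D\equiv r\xi$ on $X$, which has multiplicity $r-1$ at some point $x$. Since $L\equiv\frac1rD+\frac drf$, we get $T_L(\mult_x)\geq(r-1+d)/r$. Equality holds by Lemma \ref{lem:parabolic}(1), as $\sigma(E)\geq1$.

The convex bodies in $\Pi$ of volume $d/r!$ on which $\ell$ has maximum $(r-1+d)/r$ form a compact set in the Hausdorff metric. This set does not contain $P_1$, because $(r-1+d)/r>d^{1/r}$. So the two sides of \eqref{eq:bathtub} differ by at least a positive constant depending only on $r$ and $d$. This gives the required $\varepsilon$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:ZZ}
Let $V$ be a $\bQ$-Fano variety with $-K_V\sim_\bQ\kappa H$ for an ample line bundle $H$, and let $E=H\oplus\mO_V$. The divisors $D_1$ and $D_2$ are the zero and infinity sections. Put $A=\kappa-1+a_1$ and $B=\kappa+1-a_2$, and assume $A>0$. Then $-(K_X+\Delta_X)\sim_\bQ(B-A)L$, where $L$ has slopes $B/(B-A)$ and $A/(B-A)$. Put
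$$\theta=\frac{n+1}{n+2}\cdot\frac{B^{n+2}-A^{n+2}}{B^{n+1}-A^{n+1}}.$$
Then $(B-A)(b_0,b_1,b_2)=(\theta,\theta-A,B-\theta)$, and Theorem \ref{thm:main} gives
$$\delta(X,\Delta_X)=\min\bigg\{\frac{\kappa\,\delta(V)}{\theta},\ \frac{1-a_1}{\theta-A},\ \frac{1-a_2}{B-\theta}\bigg\}.$$
This is \cite[Theorem 1.3]{ZZ22}.
\end{example}

\begin{example}
Let $X$ be a ruled surface, and let $L$ be ample with $L\cdot f=1$ and $L^2=d$. If $E$ is not stable and $e=\mu_1-\mu_2$, then
$$\delta(X;L)=\min\bigg\{\frac{12d}{3d^2+e^2},\ \frac{6d}{3d+e}\bigg\}.$$
For the blowup of $\bP^2$ at a point and $L=-\frac12K_X$, we have $d=2$ and $e=1$. We recover the known value $\delta(X;-K_X)=6/7$.

If $E$ is stable, then $\delta(X;L)=4/d$ for $d\geq2$, and
$$\delta(X;L)=\frac{6d}{3d+1-\sqrt{1+6d-3d^2}}\qquad(1\leq d\leq2).$$
Thus $\delta$ is determined on every ruled surface for all ample classes with $L^2\geq(L\cdot f)^2$. By Theorem \ref{thm:small}, at each smaller volume it varies among stable bundles. For $d=3/2$ the value is $(11+\sqrt{13})/6$. It is computed by the non-divisorial valuation $v_\alpha$, with $\alpha=(\sqrt{13}-2)/2$, at any point of $X$.
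\end{example}

\begin{example}
On an elliptic curve, let $E$ be stable of rank $r\geq3$ and degree $-1$. It has $\mO_C$ as a quotient, and the kernel shows that $\sigma(E)=1/(r-1)$. For $d\geq1$, Theorem \ref{thm:stable} gives $\delta(X;L)=\Phi_r(d)$ exactly when
$$d\geq1+\sqrt{\frac{r^2-4}{r^2-1}}.$$
Every stable bundle of rank $r$ has $\sigma\geq1/(r-1)$. So among the volumes $d\geq1$, these are precisely the ones for which $\delta=\Phi_r(d)$ holds for all stable bundles of rank $r$ on all curves.
\end{example}

\end{document}
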